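# Beating the Gilbert-Varshamov Bound for Online Channels with a Cubic Checksum

Claude

*Autonomous unpublished manuscript*

**Abstract**

An online channel may flip up to $pn$ bits of an $n$-bit codeword, but must settle the fate of each bit before it sees the next one. Haviv and Langberg proved that when $0<H(2p)<\frac12$, the capacity of this channel is strictly larger than the Gilbert-Varshamov rate $1-H(2p)$. We give a short, self-contained proof of their theorem. The code is explicit: the message is a pair $(m,s)$, and it is sent followed by some bits of the field element $s^3+ms$. The analysis uses the binomial theorem, the fact that a quadratic has at most two roots, and one union bound. It needs no random codes and no concentration inequalities.

## 1 Introduction

Suppose that Alice sends Bob an $n$-bit codeword, and that a jammer who knows their code may flip $pn$ of its bits. If the jammer reads the whole codeword before acting, the best rate known to be achievable is that of Gilbert [7] and Varshamov [12], namely $1-H(2p)$, where $H$ is the binary entropy function. An *online* jammer has less information, since it acts on the $i$th bit knowing only the first $i$ bits. This note gives an elementary proof that Alice and Bob can exceed the Gilbert-Varshamov rate against such a jammer.

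### 1.1 Related Work

Write $C_{\text{online}}(p)$ for the capacity of the online channel under deterministic encoding and average error (see Section 2.2). The capacity vanishes for $p\ge\frac14$ [11], so throughout we take $0<p<\frac14$. The first lower bound above $1-H(2p)$ is due to Haviv and Langberg.

**Theorem 1.1** ([9, Theorem 1.2]). *If $H(2p)<\frac12$, then $C_{\text{online}}(p)\ge 1-H(2p)+\delta_p$ for some $\delta_p>0$.*

Their proof analyzes a random code under nearest neighbor decoding. It bounds the size of a "forbidden ball" by a case analysis of entropy expressions. Two successive concentration arguments then handle competing codewords whose prefix differs from the transmitted one. A further concentration argument and an expurgation step handle those with the same prefix.

Bassily and Smith [1] adapted this approach to erasures, using systematic random codes. Chen, Jaggi and Langberg [2] later determined the capacity under stochastic encoding for every $p$, matching the upper bound of Dey et al. [5]. Their rates are much higher than the one obtained here. Their proof uses a concatenation of many random stochastic codes and an iterative list decoder. See [13] for a generalization and [6] for a survey.

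The work closest to ours in technique is that of Guruswami and Smith [8] on *oblivious* channels, whose entire error vector is chosen without seeing the codeword. They compose a linear list-decodable code with the *algebraic manipulation detection* (AMD) code of Cramer, Dodis, Fehr, Padró and Wichs [3], and use the latter to discard the wrong candidates from the list.

### 1.2 Our Result

We prove Theorem 1.1 in the following explicit form.

**Theorem 1.2.** *Let $0<p<\frac14$ satisfy $h=H(2p)<\frac12$, and put*

$$t=\frac{2p}{1-2p},\qquad \eta=\log\frac{1+t}{1+t^2},\qquad \delta_p=\frac{\eta}{2}\Big(\frac12-h\Big).$$

*For every $n\ge 2/\delta_p$ there is an explicit deterministic code of length $n$ with $\lfloor(1-h+\delta_p)n\rfloor$ message bits whose average error probability is at most $2^{1-\delta_p n}$ on every online channel that flips at most $pn$ bits.*

Since $0<t<1$, both $\eta$ and $\delta_p$ are positive. Theorem 1.1 therefore follows, in the same model and for the same range of $p$ as in [9]. Our encoder runs in polynomial time, and our decoder uses exhaustive search. Both differ from those of [9], so we make no claim about random codes or nearest neighbor decoding.

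### 1.3 Techniques and Proof Overview

Alice splits her message into two parts $m$ and $s$, and sends $m$ first. The channel must therefore commit to its error $e$ on this prefix while it knows nothing about $s$. Among the codewords within distance $pn$ of the received word, Bob selects *one whose prefix is closest to the received prefix*.

A wrong codeword can now win only if its prefix is at least as close as the true one. So if its prefix is at distance $j$ from the received prefix, both codewords have used at least $j$ of their $pn$ allowed disagreements, and their suffixes are within distance $2pn-2j$ of each other. This confines the difference of the two codewords to a set that depends only on $e$ and is exponentially smaller than a Hamming ball of radius $2pn$. An $r$-bit checksum rejects each fixed nonzero difference except with probability $2^{1-r}$ over $s$. By a union bound, $r$ can be smaller than $H(2p)n$ by a linear amount.

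Several ingredients are borrowed. The two-step view of the channel and the idea of a forbidden ball come from [9]. Sending part of the message as the prefix and averaging over the rest is done in [1]. The checksum is the cubic case of the AMD code of [3], with its output truncated. Cubic checks go back to Karpovsky and Taubin [10], and truncated ones were studied by Neumeier and Keren [4]. The union bound over a fixed set of differences is the argument of [8]. What we add is the closest-prefix rule, together with the observation that under this rule the AMD code alone corrects online errors, with no error-correcting code around it.

Section 2 fixes the model, and Section 3 contains the entire proof.

## 2 Preliminaries

### 2.1 Notation

Logarithms are in base 2, and $H(q)=-q\log q-(1-q)\log(1-q)$. Binary vectors are added modulo 2. We write $|x|$ for the Hamming weight of $x$, so $|x+y|$ is the distance between $x$ and $y$. The first $r$ bits of $x$ are denoted by $x|_{[r]}$.

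### 2.2 The Online Channel Model

A *code* of length $n$ with $K$ message bits is a map $\mathbf C:\{0,1\}^K\to\{0,1\}^n$ together with a decoder. Alice sends the codeword $x$ of a uniformly distributed message. An *online channel* outputs a word $y$ with $|x+y|\le pn$, where each $y_i$ is a function of $x_1,\dots,x_i$ and of random coins independent of the message. The channel may depend on the code. The *average error probability* is the probability that the decoder, given $y$, fails to return the message.

A rate $R$ is *achievable* if for all $\varepsilon,\delta>0$ and all large $n$, some code with at least $(R-\delta)n$ message bits has average error probability at most $\varepsilon$ on every online channel. The capacity $C_{\text{online}}(p)$ is the supremum of the achievable rates.

As in the *two-step model* of [9], we use the online restriction at one position $k$ only: once the coins are fixed, $y|_{[k]}$ is determined by $x|_{[k]}$.

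## 3 Proof of Theorem 1.2

Let $h,t,\eta,\delta_p$ be as in the theorem. Write $n=k+\ell+r$, where $k,r\le\ell$ are positive integers to be chosen in Section 3.3. Fix a basis of the field $\mathbb F=\mathbb F_{2^\ell}$ over $\mathbb F_2$, and use it to identify $\mathbb F$ with $\{0,1\}^\ell$. Strings of length $k$ are regarded as elements of $\mathbb F$ by padding with zeros. Both identifications respect addition.

**Encoding.** A message $(m,s)\in\{0,1\}^k\times\mathbb F$ is mapped to

$$\mathbf C(m,s)=\big(m,\ s,\ (s^3+ms)|_{[r]}\big).$$

**Decoding.** Given $y$, Bob considers the messages $(m',s')$ with $|\mathbf C(m',s')+y|\le pn$. He outputs one for which $m'$ is closest to $y|_{[k]}$, breaking ties arbitrarily.

### 3.1 The Forbidden Ball

Our forbidden ball is a ball of radius $2pn$ in which the first $k$ coordinates count twice:

$$\mathcal B=\big\{(u,v)\in\{0,1\}^k\times\{0,1\}^{n-k}\ :\ 2|u|+|v|\le 2pn\big\}.$$

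**Claim 3.1.** $|\mathcal B|\le 2^{hn-\eta k}$.

**Proof:** By the definition of $t$,

$$t^{-2p}(1+t)=(2p)^{-2p}(1-2p)^{-(1-2p)}=2^h. \tag{1}$$

As $t<1$, each $(u,v)\in\mathcal B$ satisfies $t^{2|u|+|v|-2pn}\ge1$. Summing over all pairs $(u,v)$ gives

$$|\mathcal B|\le\sum_{u,v}t^{2|u|+|v|-2pn}=t^{-2pn}(1+t^2)^k(1+t)^{n-k}=2^{hn-\eta k}.\qquad ∎$$

### 3.2 Errors Caused by a Fixed Difference

The next lemma is the manipulation detection property from [3], adapted to a truncated checksum.

**Lemma 3.2.** *Fix $m\in\{0,1\}^k$ and a nonzero $\Delta\in\{0,1\}^n$. For a uniform $s\in\mathbb F$, the probability that $\mathbf C(m,s)+\Delta$ is a codeword is at most $2^{1-r}$.*

**Proof:** Split $\Delta=(a,b,c)$ into blocks of lengths $k,\ell,r$. Then $\mathbf C(m,s)+\Delta$ is a codeword exactly when $g(s)|_{[r]}=c$, where

$$g(s)=(s+b)^3+(m+a)(s+b)+s^3+ms=b\,s^2+(b^2+a)\,s+b^3+(m+a)b.$$

If $a=b=0$, then $g=0$ and $c\ne0$, so this never happens. Otherwise $g$ has degree 2 (when $b\neq0$) or degree 1 (when $b=0$ and $a\ne0$), so it takes each value at most twice. Exactly $2^{\ell-r}$ elements of $\mathbb F$ begin with $c$. Hence $g(s)|_{[r]}=c$ for at most $2\cdot2^{\ell-r}$ of the $2^\ell$ choices of $s$. ∎

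### 3.3 Proof of Theorem 1.2

Fix the channel's coins and the prefix $m$. This fixes the error $e\in\{0,1\}^k$ that the channel adds to the prefix, while $s$ remains uniform in $\mathbb F$.

Write the transmitted codeword as $x=(m,z)$, the received word as $y=(m+e,w)$, and the codeword of Bob's output as $x'=(m',z')$. Put $u=m'+m+e$ and $v=z+z'$. The true message is among Bob's candidates, so his rule gives $|u|\le|e|$. Both $x$ and $x'$ are within distance $pn$ of $y$, and therefore

$$|v|\le|z+w|+|w+z'|\le(pn-|e|)+(pn-|u|)\le 2pn-2|u|.$$

Thus $(u,v)\in\mathcal B$, and $x+x'=(e+u,v)$ lies in the set $(e,0)+\mathcal B$, *which does not depend on $s$*. If Bob errs, then $x'\neq x$, so $\mathbf C(m,s)+\Delta$ is a codeword for some nonzero $\Delta$ in this set. By Lemma 3.2, the union bound and Claim 3.1,

$$\Pr_s[\text{Bob errs}]\le|\mathcal B|\cdot2^{1-r}\le2^{1+hn-\eta k-r}. \tag{2}$$

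Averaging over $m$ and the coins gives the same bound on the average error probability.

It remains to choose the lengths. Take

$$\ell=\lceil n/2\rceil,\qquad r=\lceil(h-\delta_p)n\rceil,\qquad k=n-\ell-r.$$

By (1) we have $\delta_p<\eta<\log(1+t)<h$, so $r>0$. Since $n\ge2/\delta_p$, we have

$$k\ge\big(\tfrac12-h\big)n+\delta_pn-2\ge\big(\tfrac12-h\big)n>0.$$

Also $k+r=\lfloor n/2\rfloor\le\ell$, so $k,r\le\ell$ as required. The code has $n-r=\lfloor(1-h+\delta_p)n\rfloor$ message bits. Finally, $hn-r\le\delta_pn$ and $\eta k\ge2\delta_pn$, so the bound in (2) is at most $2^{1-\delta_pn}$. ∎
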